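\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cleveref}

\newcommand{\On}{\mathrm{On}_2}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand\ph\varphi
\newcommand\ep\varepsilon
\newcommand\om\omega
\newcommand\De\Delta
\newcommand\Th\Theta

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Quadratically closed fields of nimbers]{Quadratically closed fields of nimbers and the second transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all ordinals that are quadratically closed fields under nim addition and nim multiplication. Beyond $\om^{\om^\om}$ they are exactly the $\ep$-numbers. We solve the same problem for equations of degree at most $3$, $4$ and $5$. We also prove that Conway's second transcendental lies between $\ph_\om(0)$ and the small Veblen ordinal.
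\end{abstract}

\maketitle

\section{Introduction}

The \textit{nim sum} $a+b$ of two ordinals is the least ordinal different from all $a'+b$ and $a+b'$, where $a'<a$ and $b'<b$. Their \textit{nim product} $ab$ is the least ordinal different from all $a'b+ab'+a'b'$. Conway \cite[Chapter 6]{Co-76} proved that these operations turn the class of ordinals into an algebraically closed field $\On$ of characteristic $2$, whose elements are called \textit{nimbers}.

Each ordinal is the set of all smaller ordinals, so it makes sense to ask whether it is a subfield of $\On$. An ordinal that is an algebraically closed field is called a \textit{transcendental}. Conway showed that the first transcendental is the ordinal power $\tau=\om^{\om^\om}$, and he asked for the second, which we denote by $\tau_1$.

We call a field \textit{$n$-closed} if it contains a root of each of its nonconstant polynomials of degree at most $n$. A $2$-closed field is called \textit{quadratically closed}. The fields up to $\tau$ are algebraic over $\mathbb F_2$ and are described in \cite{Co-76} and \cite{Le-77}. Such a field is $n$-closed for $n=2,3,4,5$ exactly when it is at least $\om$, $\om^\om$, $\om^\om$, $\om^{\om^2}$, respectively.

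Our results about the ordinals beyond $\tau$ involve the Veblen functions \cite{V-08}. Here $\ph_0(\beta)$ is the ordinal power $\om^\beta$, the function $\ph_{j+1}$ enumerates the fixed points of $\ph_j$, and $\ph_\om$ enumerates the common values of all $\ph_j$ with $j<\om$. The values $\ep_\beta=\ph_1(\beta)$ are the \textit{$\ep$-numbers}. Our main results, \Cref{main theorem} and \Cref{main theorem II}, state that an ordinal $\De>\tau$ is
\begin{itemize}
\item a quadratically closed field if and only if it is an $\ep$-number,
\item a $3$-closed field, or equivalently a $4$-closed field, if and only if it is a value of $\ph_2$,
\item a $5$-closed field if and only if it is a value of $\ph_4$.
\end{itemize}

Earlier work treats an initial segment of the quadratic case. Lenstra \cite{Le-78} showed that $\ep_0$ is the first quadratically closed field after $\tau$. Risnoveanu \cite{R-26} recently showed that the list continues with the ordinals $\ep_\beta$ for $\beta\le\tau$. To pass to all ordinals, one has to know that the roots adjoined at one step create many new unsolved equations of lower degree. We obtain this from Weissauer's theorem on Hilbertian fields, by proving that every successor in the sequence of fields beyond $\tau$ is Hilbertian.

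We then turn to Conway's question. \Cref{second transcendental} shows that $\tau_1$ is at least $\ph_\om(0)$ and at most the small Veblen ordinal. We do not determine the exact value of $\tau_1$. \Cref{obstruction} shows that the lower bound is the exact value unless a local-global principle for curves fails over some $5$-closed algebraic extension of $\overline{\mathbb F}_2(t)$.

From now on we follow Conway and put expressions in ordinal arithmetic in square brackets. Other sums, products and powers of nimbers are taken in $\On$. All algebraic extensions of fields of nimbers are taken inside $\On$. We write $\wp(x)=x^2+x$.

Monic polynomials over $\On$ are ordered first by degree, and then lexicographically, starting with the highest coefficients. If an ordinal $\De$ is a field that is not algebraically closed, then $m_\De$ denotes the least nonconstant monic polynomial in $\De[X]$ without a root in $\De$. It is irreducible, and every smaller monic polynomial in $\De[X]$ splits over $\De$.

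We write $\cF$ for the class of ordinals $\De\ge\tau$ that are fields. This class is closed under limits. For $\De\in\cF$, the next member of $\cF$ is denoted by $\De^+$ and is called a \textit{successor field}.

For a class $\mathcal A$ of powers of $\om$, let $\mathcal A'$ be the class of limit ordinals $\De$ such that $\mathcal A\cap\De$ has order type $\De$. Such a $\De$ is an $\ep$-number, and for every $c<\De$ the members of $\mathcal A$ between $c$ and $\De$ still have order type $\De$. If $\cR_j$ denotes the range of $\ph_j$, then $\cR_{j+1}=\cR_j'$.

For Hilbertian fields we follow the terminology of \cite{FJ-08}. In particular, only separable polynomials enter into the definition.

\section{Some general results}

This section describes the step from $\De$ to $\De^+$, first as an operation on ordinals and then as a field extension. We start from Conway's simplest extension theorems \cite[Chapter 6]{Co-76}.

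\begin{theorem}[Conway]\label{Conway}
Let $\De\ge2$ be an ordinal.
\begin{enumerate}
\item If $\De$ is an additive group, then $[\De c]+d=[\De c+d]$ for all ordinals $c$ and all $d\in\De$. The ordinals $[2^\beta]$ are additive groups.
\item If $\De$ is an additive group but not a ring, then $\De=ab$, where $(a,b)$ is the lexicographically least pair of elements of $\De$ with $ab\notin\De$.
\item If $\De$ is a ring but not a field, then $\De=a^{-1}$, where $a$ is the least nonzero nonunit of $\De$.
\item Let $\De$ be a field. If it is not algebraically closed, then the element $\De$ is a root of $m_\De$. Otherwise the element $\De$ is transcendental over the field $\De$. For $c_0,\dots,c_n\in\De$ we have
\[\De^nc_n+\dots+\De c_1+c_0=[\De^nc_n+\dots+\De c_1+c_0],\]
provided, in the first case, that $n<\deg m_\De$.
\end{enumerate}
\end{theorem}

The next lemma is known, see \cite{Le-78}. We include a proof.

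\begin{lemma}\label{successor}
Every $\De\in\cF$ is a power of $\om$, and $\De^+$ is generated over the field $\De$ by the element $\De$. If $\De$ is algebraically closed, then $\De^+=[\De^\De]$. Otherwise $\De^+=[\De^n]$ with $n=\deg m_\De$.
\end{lemma}

\begin{proof}
By induction we may assume that $\De$ is a power of $\om$. The algebraic case is contained in \Cref{Conway}~(4). So let $\De$ be algebraically closed, and write $t$ for the element $\De$.

Suppose that an ordinal $V\ge\De$ is a $\De$-subspace of $\On$. We claim that $Vc=[Vc]$ for $c\in\De$. The values excluded in the definition of $Vc$ are $Vc'+v(c+c')$ with $c'<c$ and $v<V$. By induction on $c$ and \Cref{Conway}~(1), these are exactly the ordinals below $[Vc]$, which proves the claim. Hence the subspace $V$ and the element $V$ together span $[V\De]$.

For $a\le\De$, let $R_a$ be the ring obtained from $\De[t]$ by inverting all $t+b$ with $b<a$. We show that $R_a=[\De^{\om+\om a}]$. This holds for $a=0$ and passes to limits. Assume it for some $a<\De$ and put $R=R_a$. The least nonzero nonunit of $R$ is $t+a=[\De+a]$, so the element $R$ equals $u=(t+a)^{-1}$.

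Put $V_n=[R\De^n]$, and let $M_n$ be the $R$-module generated by $u^n$. Each quotient $M_{n+1}/M_n$ has dimension one over $\De$. In particular $V_1=M_1$. If $V_n=M_n$ with $n\ge1$, then $V_n$ is not a ring, and the least pair in \Cref{Conway}~(2) has first entry $u$. Thus the element $V_n$ lies in $M_{n+1}\setminus M_n$, and $V_{n+1}=M_{n+1}$. Taking the union gives $R_{[a+1]}=[R\De^\om]$, as required.

Finally, $\De(t)=R_\De=[\De^{\om+\om\De}]=[\De^\De]$.
\end{proof}

\begin{lemma}\label{many fields}
\leavevmode
\begin{enumerate}
\item The imperfect members of $\cF$ are the fields $k(t^{1/2^i})$ with $i<\om$, where $k\in\cF$ is algebraically closed and $t$ is the element $k$. They are the first $\om$ fields after $k$.
\item Every $\ep$-number $\De$ is a perfect field.
\item Let $\De$ be an $\ep$-number, let $\tau\le c<\De$, and assume that no transcendental lies strictly between $c$ and $\De$. Then the perfect successor fields between $c$ and $\De$ have order type $\De$.
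\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E=k(t^{1/2^i})$ belongs to $\cF$, then $m_E$ has the form $X^2+a$, so $E^+=k(t^{1/2^{i+1}})$. The union of these fields is perfect. All later fields, up to the next transcendental, are algebraic over this union and hence perfect.

(2) If $E\in\cF$ and $E<\De$, then $E^+\le[E^E]<\De$. So $\De$ is a limit of members of $\cF$, and (1) applies.

(3) Let $E_0<E_1<\cdots$ enumerate the fields above $c$. By \Cref{successor} and induction, $E_\beta\le[E_0^{\om^\beta}]<\De$ for all $\beta<\De$. If $\beta$ is an infinite successor ordinal, then $E_\beta$ is a perfect successor field.
\end{proof}

All our upper bounds come from the following observation.

\begin{lemma}\label{counting}
Let $h$ be a monic polynomial with constant term $0$.
\begin{enumerate}
\item If $\Th_1<\Th_2$ are fields with $m_{\Th_i}=h+a_i$, then $a_1<a_2$.
\item Let $\De\in\cF$, and suppose that $h+a\in\De[X]$ has no root in $\De$. Consider the fields $\Th<\De$ that contain the coefficients of $h+a$. Those with $m_\Th\ge h$ have order type at most $[a+1]$.
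\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $h+b$ with $b\le a_1$ has a root in $\Th_1^+\subseteq\Th_2$.

(2) These fields satisfy $h\le m_\Th\le h+a$. Hence $m_\Th=h+b$ for some $b\le a$, and (1) applies.
\end{proof}

For the lower bounds we need three standard facts. They can be found in \cite[Sections 12.2, 12.3, 13.1, 13.4 and 13.9]{FJ-08}. The second is Weissauer's theorem \cite{W-82}.

\begin{proposition}\label{Hilbert}
\leavevmode
\begin{enumerate}
\item A rational function field $k(t)$ is Hilbertian. Finite extensions and perfect closures of Hilbertian fields are Hilbertian.
\item A proper finite separable extension of a Galois extension of a Hilbertian field is Hilbertian.
\item Let $E$ be Hilbertian, let $N/E$ be finite and separable, and let $f\in N[T_1,\dots,T_r,X]$ be monic and separable in $X$. Then there is $c\in E^r$ such that $f(c,X)$ is separable and has the same Galois group over $N$ as $f$ has over $N(T_1,\dots,T_r)$.
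\end{enumerate}
\end{proposition}

\begin{lemma}\label{normal}
Let $E<\De$ be members of $\cF$. Assume that $\De$ is not algebraically closed and that $m_\De\in E[X]$. Then $\De/E$ is a normal algebraic extension.
\end{lemma}

\begin{proof}
Let $\Th$ be a field with $E\le\Th<\De$. Since $m_\De$ has no root in $\Th$, the field $\Th$ is not algebraically closed and $m_\Th\le m_\De$. Since $m_\Th$ has a root in $\De$, the inequality is strict. In particular, $\De/E$ is algebraic.

Let $\sigma:\De\to\On$ be an $E$-embedding. We show by induction that $\sigma$ maps each field between $E$ and $\De$ into $\De$. Limits cause no difficulty, so assume that $\sigma$ maps the field $\Th$ into $\De$. We claim that $\sigma m_\Th<m_\De$. This is clear if the degrees differ. Otherwise, consider the highest position in which $m_\Th$ and $m_\De$ differ. The coefficient of $m_\Th$ in this position is smaller than an element of the ordinal $E$, so it lies in $E$. All higher coefficients lie in $E$ as well. These coefficients are fixed by $\sigma$, and the claim follows. Therefore $\sigma m_\Th$ splits over $\De$, and $\sigma$ maps $\Th^+$ into $\De$.
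\end{proof}

\begin{proposition}\label{Hilbertian}
The field $\De^+$ is Hilbertian for every $\De\in\cF$.
\end{proposition}

\begin{proof}
We use induction on $\De$. If $\De$ is algebraically closed or a successor field, then \Cref{Hilbert}~(1) applies. Otherwise $\De$ is a limit of successor fields, and it is perfect by \Cref{many fields}~(1). Choose a successor field $E<\De$ with $m_\De\in E[X]$. By \Cref{normal}, $\De$ is Galois over the perfect closure of $E$, which is Hilbertian by induction. Now apply \Cref{Hilbert}~(2).
\end{proof}

\section{Quadratically closed fields of nimbers}

Here we prove that the quadratically closed fields beyond $\tau$ are the $\ep$-numbers. Note that a perfect field $K$ of characteristic $2$ is quadratically closed exactly when $\wp K=K$.

\begin{proposition}\label{epsilon closed}
Every $\ep$-number $\De$ is a quadratically closed field.
\end{proposition}

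\begin{proof}
We may assume that $\De$ is not a limit of transcendentals. By \Cref{many fields}, $\De$ is perfect, and for each $a\in\De$ the perfect fields between $a$ and $\De$ have order type $\De$. If $X^2+X+a$ had no root in $\De$, then each of these fields $\Th$ would satisfy $m_\Th\ge X^2+X$. This contradicts \Cref{counting}~(2).
\end{proof}

For a perfect field $K\in\cF$, let $B(K)$ be the set of all $b\in K$ that do not lie in the additive group generated by $\wp K$ and the ordinals below $b$. Thus $K$ is quadratically closed if and only if $B(K)$ is empty. The next two results follow $B(K)$ through a tower of quadratic extensions, in the spirit of Lenstra's treatment of $\ep_0$ in \cite{Le-78}.

\begin{lemma}\label{doubling}
Let $E\in\cF$ be perfect and not quadratically closed, and let $a=\min B(E)$. Then $m_E=X^2+X+a$. The set $B(E^+)$ contains $B(E)\setminus\{a\}$ and all ordinals $[Ec]$ with $c\in B(E)$.
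\end{lemma}

\begin{proof}
The first statement holds because $a$ is the least element of $E\setminus\wp E$. Write $\eta$ for the element $E$. For $u,v\in E$ we have
\[\wp(\eta u+v)=\eta\,\wp(u)+au^2+\wp(v).\]
Hence $E\cap\wp(E^+)=\wp E+\{0,a\}$, and so every $b>a$ in $B(E)$ belongs to $B(E^+)$.

The trace of $E^+/E$ commutes with $\wp$ and sends $[Ec+d]=\eta c+d$ to $c$. It therefore sends $\wp(E^+)$ into $\wp E$, and it sends ordinals below $[Ec]$ to ordinals below $c$. Thus $c\in B(E)$ implies $[Ec]\in B(E^+)$.
\end{proof}

\begin{proposition}\label{queue}
Let $K\in\cF$ be perfect, and let $\delta$ be an infinite power of $\om$ such that $B(K)$ has order type at least $\delta$. Let $\mu$ be the least $\ep$-number greater than $\delta$. Then every quadratically closed field $\De\ge K$ satisfies $\De\ge\mu$.
\end{proposition}

\begin{proof}
In this proof, arithmetic with indices and order types is ordinal arithmetic, and we omit the brackets.

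Let $K=E_0<E_1<\cdots$ enumerate the fields from $K$ on, and let $E_\lambda$ be the first one that is quadratically closed. Since $E_\lambda\ge\lambda$, it suffices to prove $\lambda\ge\mu$. The fields $E_\beta$ with $\beta\le\lambda$ are algebraic over $K$, hence perfect. Put $a_\beta=\min B(E_\beta)$ for $\beta<\lambda$, and
\[S_\beta=\{a_\gamma:\gamma<\beta\}\cup B(E_\beta)\subseteq E_\beta\quad\text{for }\beta\le\lambda.\]
Let $s_\beta$ and $d_\beta$ be the order types of $S_\beta$ and $B(E_\beta)$. The $a_\gamma$ increase strictly. For $\gamma<\beta$, all ordinals up to and including $a_\gamma$ lie in $\wp E_\beta$. Therefore $s_\beta=\beta+d_\beta$.

An element of $B(E_\beta)$ stays in the later sets $B(E_\gamma)$ until it has been used as some $a_\gamma$. At successor steps this is \Cref{doubling}. At limit steps it holds because a relation involves only finitely many elements. So the sets $S_\beta$ increase with $\beta$. \Cref{doubling} also gives $s_{\beta+1}\ge s_\beta+d_\beta$ for $\beta<\lambda$.

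Next we check that
\begin{equation}\label{absorb}
\beta+\delta\cdot2^\beta=\delta\cdot2^\beta\quad\text{for all }\beta<\mu.
\end{equation}
Write $\delta=\om^e$ and $\beta=\om\gamma+n$ with $n<\om$. Then $\delta\cdot2^\beta=\om^{e+\gamma}\cdot2^n$ and
$\om\gamma\le\om^{1+\gamma}\le\om^{e+\gamma}$.
If both inequalities were equalities, then $\gamma$ would be an $\ep$-number greater than $e$, hence greater than $\delta$. This is impossible because $\gamma<\mu$. So $\beta<\om^{e+\gamma}$, which gives \eqref{absorb}.

We now prove by induction that $s_\beta\ge\delta\cdot2^\beta$ and $d_\beta\ge\delta\cdot2^\beta$ whenever $\beta\le\lambda$ and $\beta<\mu$. By \eqref{absorb}, the first inequality implies the second. The first holds for $\beta=0$ by hypothesis, at limits by monotonicity, and at successors because $s_{\beta+1}\ge s_\beta+d_\beta$. Since $d_\lambda=0$, we conclude that $\lambda\ge\mu$.
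\end{proof}

It remains to see that $B(K)$ is large for the first perfect field $K$ after an $\ep$-number. In the following proof, the descent of a quadratic extension is the additive form of an argument of Grimm and Leep \cite[Proposition 2.6]{GL-20}.

\begin{lemma}\label{restart}
Let $\De$ be $\tau$ or an $\ep$-number, and let $K$ be the least perfect field greater than $\De$. Then $B(K)$ is infinite. If $\De$ is an $\ep$-number, then $B(K)$ has order type at least $\De$.
\end{lemma}

\begin{proof}
Write $\theta$ for the element $\De$. Assume first that $\De$ is algebraically closed. Then $K$ is the perfect closure of $\De(\theta)$. For $c,d\in\De$ with $c\ne0$, the polynomial $X^2+X+\theta c+d$ is irreducible over $\De(\theta)$, and hence over $K$. Let $c=[2^\beta]<\De$. The ordinals below $\theta c=[\De c]$ form the group of all $\theta c'+d$ with $c'<c$ and $d\in\De$. It follows that $\theta c\in B(K)$. There are infinitely many such $\beta$, and if $\De$ is an $\ep$-number, then every $\beta<\De$ occurs.

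Now assume that $\De$ is an $\ep$-number that is not algebraically closed. Then $K=\De^+=\De(\theta)$, and $\De=\wp\De$ by \Cref{epsilon closed}. Let $E<\De$ be a perfect successor field with $m_\De\in E[X]$. By \Cref{many fields}~(3), these fields have order type $\De$. So it is enough to find, for each of them, an element $b\in B(K)$ with $[\De E]\le b<[\De E^+]$.

Write $\eta$ for the element $E$, and let $N$ be the splitting field of $m_\De m_E$ over $E$. Choose a root $\theta'\ne\theta$ of $m_\De$ and a root $\eta'\ne\eta$ of $m_E$. The field $E$ is Hilbertian by \Cref{Hilbertian}. Hence there is $u\in E$ with
\begin{equation}\label{choice}
u(\theta+\theta')(\eta+\eta')\notin\wp N.
\end{equation}
The ordinal $[\De E]$ is the group of all $\theta e+d$ with $e\in E$ and $d\in\De$. We claim that $\theta\eta u\notin\wp K+[\De E]$.

Suppose otherwise. As $\De\subseteq\wp K$, there is $e\in E$ such that $x=\theta\eta u+\theta e$ lies in $\wp K$. Put $F=E^+(\theta)$, so that $x\in F$. The extension $\De/E^+$ is Galois by \Cref{normal}. It is linearly disjoint from $F$, because $m_\De$ is irreducible over $\De$. So restriction is an isomorphism $\gal(K/F)\to\gal(\De/E^+)$. Therefore the extension of $F$ generated by a root of $X^2+X+x$ comes from an extension of $E^+$ of degree at most $2$. This means that $x+y\in\wp F$ for some $y\in E^+$.

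Since $[F:E]=\deg m_\De\cdot\deg m_E$, there are four $E$-embeddings of $F$ into $N$ that send $(\theta,\eta)$ to $(\theta,\eta)$, $(\theta',\eta)$, $(\theta,\eta')$ and $(\theta',\eta')$. Their sum vanishes on $E(\theta)$ and on $E(\eta)=E^+$, and it maps $\wp F$ into $\wp N$. Applied to $x+y$, it gives $u(\theta+\theta')(\eta+\eta')\in\wp N$. This contradicts \eqref{choice} and proves the claim.

Let $b$ be the least element of $K$ outside the group $\wp K+[\De E]$. Then $b\in B(K)$ and $[\De E]\le b\le\theta\eta u<[\De E^+]$.
\end{proof}

\begin{theorem}\label{main theorem}
An ordinal $\De>\tau$ is a quadratically closed field if and only if it is an $\ep$-number.
\end{theorem}

\begin{proof}
One implication is \Cref{epsilon closed}. Suppose that $\De>\tau$ is a quadratically closed field but not an $\ep$-number. Let $\De_0$ be the largest member of $\{\tau\}\cup\cR_1$ below $\De$, and let $\mu$ be the next $\ep$-number after $\De_0$. Then $\De<\mu$. The least perfect field $K>\De_0$ satisfies $K\le\De$. By \Cref{restart}, we can apply \Cref{queue} to $K$, with $\delta=\om$ if $\De_0=\tau$ and with $\delta=\De_0$ otherwise. This gives $\De\ge\mu$, a contradiction.
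\end{proof}

\section{Equations of higher degree}

We next show that closing under one more type of equation moves us up exactly one step in the Veblen hierarchy. Throughout this section, $h$ is either $X^\ell$ for an odd prime $\ell$, or $X^5+X$.

Let $\cC(h)$ be the class of those $\De\in\cF$ in which every nonconstant monic $f\in\De[X]$ with $f<h$ has a root. Let $\cC^*(h)$ be the subclass on which, in addition, every $h+a$ with $a\in\De$ has a root. Both classes are closed under limits and contain all transcendentals. Their members are quadratically closed.

\begin{lemma}\label{monodromy}
Let $N\supseteq\tau$ be a field. The Galois group $G$ of $h+T$ over $N(T)$ is cyclic of order $\ell$ if $h=X^\ell$, and is $A_5$ if $h=X^5+X$. For $b\in N$, the splitting field of $h+b$ is Galois over $N$, and its group embeds into $G$.
\end{lemma}

\begin{proof}
This is well known. For $X^\ell$ it is Kummer theory, so let $h=X^5+X$. The polynomial $h$ itself splits over $\tau$. If $b\ne0$ or $b=T$, then the roots of $Y^{16}+Y^4+bY$ form a plane over $\mathbb F_4$. The map $y\mapsto y^3$ identifies the five lines of this plane with the roots of $h+b$. So the Galois group embeds into $\mathrm{PGL}_2(\mathbb F_4)\cong A_5$.

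We have $h(X)+h(Y)=(X+Y)(Q(X,Y)+1)$, where $Q$ is a product of four distinct linear forms. The form $Z^4+Q(X,Y)$ is irreducible by Eisenstein's criterion. Hence $G$ is doubly transitive, its order is divisible by $20$, and $G=A_5$.
\end{proof}

\begin{lemma}\label{new equation}
Let $E\supseteq\tau$ be a perfect Hilbertian field of nimbers, and let $L/E$ be a proper finite extension. There are an element $a\in L$ and an algebraic extension $\Omega/L$ with the following properties.
\begin{enumerate}
\item Every $h+b$ with $b\in E$ splits over $\Omega$.
\item Every monic $f\in\Omega[X]$ with $f<h$ splits over $\Omega$.
\item The polynomial $h+a$ has no root in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=E(\eta)$, and let $N$ be the Galois closure of $L/E$. Choose an $E$-automorphism $\sigma$ of the algebraic closure of $E$ with $\sigma\eta\ne\eta$. The elements $T_1+T_2\eta$ and $T_1+T_2\sigma\eta$ are algebraically independent over $N$. Hence
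\[(h+T_1+T_2\eta)(h+T_1+T_2\sigma\eta)\]
has Galois group $G\times G$ over $N(T_1,T_2)$. Specialize $(T_1,T_2)$ to $(c_1,c_2)\in E^2$ as in \Cref{Hilbert}~(3), and put $a=c_1+c_2\eta$. The splitting field $F$ of $h+a$ over $N$ has group $G$, and $\sigma F\ne F$. Thus $F/E$ is not Galois.

For $b\in E$, let $M_b$ be the splitting field of $h+b$ over $E$, and let $M$ be the compositum of all $M_b$. We claim that $F\not\subseteq NM$. Suppose the contrary.

If $G$ is cyclic, then $M/E$ is abelian. So $\gal(NM/N)$ is central in $\gal(NM/E)$, and $F/E$ is Galois. This is a contradiction.

If $G=A_5$, choose $b_1,\dots,b_r$ with $F\subseteq NM_{b_1}\cdots M_{b_r}$. Let $U_i$ be the normal subgroup of $\gal(NM/N)$ that fixes $M_{b_i}$. Its image in the simple group $\gal(F/N)$ is trivial or everything. If all $U_i$ mapped onto this group, then so would their iterated commutator, and hence their intersection. But the intersection fixes $F$. So $F\subseteq NM_{b_i}$ for some $i$. Comparing degrees gives $F=NM_{b_i}$, which is Galois over $E$. This contradiction proves the claim.

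Since $G$ is simple and $NM/N$ is Galois, the polynomial $h+a$ has group $G$ over $NM$. By Zorn's lemma, there is a maximal algebraic extension $\Omega$ of $NM$ over which it still has group $G$. Then (1) and (3) hold. If (2) failed for some $f$, then by maximality and simplicity $G$ would be a quotient of the Galois group of $f$ over $\Omega$. For $h=X^\ell$ this group has order prime to $\ell$, because $\deg f<\ell$. For $h=X^5+X$ it is solvable, because $\deg f\le4$ or $f=X^5+b$. Hence (2) holds as well.
\end{proof}

\begin{proposition}\label{derivative}
We have $\cC^*(h)=\{\tau\}\cup\cC(h)'$.
\end{proposition}

\begin{proof}
A member of $\cC(h)'$ lies in the closed class $\cC(h)$, and then in $\cC^*(h)$ by \Cref{counting}~(2).

Conversely, let $\De\in\cC^*(h)$ with $\De>\tau$. We use induction on $\De$. If $\De$ is a limit of members of $\cC^*(h)$, then it is a limit of members of $\cC(h)'$, and we are done. Otherwise no transcendental lies strictly between $c$ and $\De$, for a suitable $c$ with $\tau\le c<\De$. By \Cref{main theorem}, $\De$ is an $\ep$-number. By \Cref{many fields}~(3), the perfect successor fields $E$ between $c$ and $\De$ have order type $\De$.

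Fix such a field $E$. It is Hilbertian by \Cref{Hilbertian}. Apply \Cref{new equation} with $L=E^+$ to obtain $a\in E^+$ and $\Omega$. The polynomial $h+a$ has a root in $\De$, so $\De\not\subseteq\Omega$. The least member of $\cF$ that is not contained in $\Omega$ is therefore a successor field $\Th^+$ with $E^+\le\Th<\De$.

The polynomial $m_\Th$ does not split over $\Omega$. So it is not smaller than $h$, and it is not of the form $h+b$ with $b\in E$. On the other hand $m_\Th\le h+a$, because $h+a$ has no root in $\Th\subseteq\Omega$. Hence $\Th\in\cC(h)$ and
\[m_\Th=h+b\quad\text{with}\quad E\le b<E^+.\]
By \Cref{counting}~(1), the map $E\mapsto\Th$ is strictly increasing. It follows that $\cC(h)\cap\De$ has order type $\De$.
\end{proof}

The next lemma is the classical reduction of equations of degree at most five, which remains valid in characteristic $2$. Part (2) goes back to Bring and Jerrard.

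\begin{lemma}\label{Bring}
Let $K\supseteq\tau$ be a quadratically closed field in which every element is a cube.
\begin{enumerate}
\item The field $K$ is $4$-closed.
\item If $X^5+a$ and $X^5+X+a$ have roots in $K$ for all $a\in K$, then $K$ is $5$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field $K$ is perfect. An irreducible polynomial of degree $3$ or $4$ would thus give a cyclic extension of degree $2$ or $3$. There is none, by hypothesis and Kummer theory.

(2) Suppose that $[L:K]=5$. Write the characteristic polynomial of $y\in L$ as $X^5+e_1(y)X^4+\dots+e_5(y)$. Then $e_i$ is a form of degree $i$ on $L$. The kernel $V$ of $e_1$ has dimension $4$. Choose $0\ne v\in V$ with $e_2(v)=0$. The orthogonal space of $v$ in $V$, for the polar form of $e_2$, contains $v$ and has dimension at least $3$. Hence it contains a zero $w$ of $e_2$ that is independent of $v$. The form $e_2$ vanishes on $Kv+Kw$, and $e_3$ has a nontrivial zero $y$ in this plane.

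Since $e_1$ is the identity on $K$, we have $y\notin K$. So the minimal polynomial of $y$ has the form $X^5+bX+a$. As $b$ is a fourth power, we can rescale $y$ so that $b\in\{0,1\}$. This contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{main theorem II}
Let $\De>\tau$ be an ordinal.
\begin{enumerate}
\item $\De$ is a $3$-closed field if and only if it is a $4$-closed field, and this holds if and only if $\De$ is a value of $\ph_2$.
\item $\De$ is a $4$-closed field in which every element is a fifth power if and only if $\De$ is a value of $\ph_3$.
\item $\De$ is a $5$-closed field if and only if $\De$ is a value of $\ph_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
\Cref{main theorem} says that $\cC(X^3)=\{\tau\}\cup\cR_1$. \Cref{Bring}~(1) gives $\cC^*(X^3)=\cC(X^5)$, and $\cC^*(X^5)=\cC(X^5+X)$ by definition. Three applications of \Cref{derivative} now yield
\[\cC^*(X^3)=\{\tau\}\cup\cR_2,\quad\cC^*(X^5)=\{\tau\}\cup\cR_3,\quad\cC^*(X^5+X)=\{\tau\}\cup\cR_4.\]
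By \Cref{Bring}, these are the three classes in the statement.
\end{proof}

In particular, we can list all ordinals between $\tau$ and $\ph_4(0)$ that are fields.

\begin{corollary}\label{list}
Let $\De$ be $\tau$ or an $\ep$-number, and let $\mu$ be the next $\ep$-number. Put $n=\De$ if $\De$ is algebraically closed, and $n=\deg m_\De$ otherwise. The fields strictly between $\De$ and $\mu$ are the ordinals $[\De^{n\cdot2^\beta}]$ with $\beta<\mu$. Moreover, $n=3$ if $\De\in\cR_1\setminus\cR_2$, and $n=5$ if $\De\in\cR_2\setminus\cR_4$.
\end{corollary}

\begin{proof}
By \Cref{main theorem} and \Cref{successor}, every field $E$ strictly between $\De$ and $\mu$ satisfies $E^+=[E^2]$. The values of $n$ come from \Cref{main theorem II}.
\end{proof}

\begin{example}
Write $t$ for the element $\tau$. The tower of fields from $\tau(t)$ to $\ph_2(0)$ has steps of degree $2$ and $3$. So $X^5+t$ is irreducible over $\ph_2(0)$, and it is the least polynomial without a root there. The tower from $\tau(t)$ to $\ph_3(0)$ has cyclic or purely inseparable steps. So $X^5+X+t$ has group $A_5$ over $\ph_3(0)$, and again it is the least polynomial without a root. We obtain the identities
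\[\ph_2(0)^5=\tau\qquad\text{and}\qquad\ph_3(0)^5+\ph_3(0)=\tau\]
in $\On$.
\end{example}

\section{Bounds for the second transcendental}

The upper bound uses the Veblen function $\ph$ with finitely many arguments, see \cite{V-08} and \cite{S-54}. For a polynomial $h=X^n+a_{n-1}X^{n-1}+\dots+a_1X$ with $n\ge2$, let $\cV(h)$ be the range of the function
\[\beta\mapsto\ph(1,a_{n-1},\dots,a_1,\beta).\]
We need only the following basic properties. Each $\cV(h)$ is a closed unbounded class of $\ep$-numbers. If $\De\in\cV(h)$, and if $g<h$ is a polynomial of the same kind with coefficients in $\De$, then $\De\in\cV(g)'$. The \textit{small Veblen ordinal} is the supremum of the ordinals $\ph(1,0,\dots,0)$. It belongs to $\cV(X^n)$ for all $n\ge2$.

\begin{lemma}\label{Veblen}
If $\De\in\cV(h)$, then every nonconstant monic $f\in\De[X]$ with $f<h$ has a root in the field $\De$.
\end{lemma}

\begin{proof}
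We use induction on $\De$, for all $h$ at once. Suppose that $f$ has no root in $\De$. Write $f=g+a$ with $g(0)=0$. Then $\deg g\ge2$ and $g<h$, so $\De\in\cV(g)'$. Hence the members $\Th<\De$ of $\cV(g)$ that contain the coefficients of $f$ have order type $\De$. By induction, they all satisfy $m_\Th\ge g$. This contradicts \Cref{counting}~(2).
\end{proof}

\begin{theorem}\label{second transcendental}
Every transcendental greater than $\tau$ is a value of $\ph_\om$. Every ordinal that lies in $\cV(X^n)$ for all $n\ge2$ is a transcendental. In particular, $\tau_1$ is at least $\ph_\om(0)$ and at most the small Veblen ordinal.
\end{theorem}

\begin{proof}
Let $\ell_1=2<\ell_2<\cdots$ be the primes. We show that every $\ell_j$-closed field $\De>\tau$ in $\cF$ belongs to $\cR_j$. For $j=1$ this is \Cref{main theorem}. Assume it for $j$, and put $\ell=\ell_{j+1}$. Then $\cC(X^\ell)\subseteq\{\tau\}\cup\cR_j$. An $\ell$-closed field $\De>\tau$ lies in $\cC^*(X^\ell)$. By \Cref{derivative}, it lies in $\cC(X^\ell)'\subseteq\cR_{j+1}$. Thus a transcendental greater than $\tau$ belongs to every $\cR_j$, which is the first statement. The second follows from \Cref{Veblen}.
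\end{proof}

\noindent
Remark: We recall seeing the small Veblen ordinal suggested informally as a candidate for $\tau_1$, and we claim no credit for that guess.

\section{An obstruction to improving the lower bound}

Each step in our lower bound came from a new simple Galois group. The following result shows that a better lower bound would have to come from the arithmetic of curves, in a situation where valuations give no information.

\begin{proposition}\label{obstruction}
Assume that $\tau_1>\ph_\om(0)$. Then there are a $5$-closed algebraic extension $K$ of $\overline{\mathbb F}_2(t)$ and a smooth projective geometrically irreducible curve $Y$ over $K$ such that $Y(K)$ is finite, while $Y(K_v)$ is infinite for the henselization $K_v$ at every nontrivial valuation $v$ of $K$.
\end{proposition}

\begin{proof}
Put $\Lambda=\ph_\om(0)$. Each set $\cR_j\cap\Lambda$ is unbounded in $\Lambda$, and the field $\Lambda$ is not algebraically closed. So there is a least $n$ such that none of these sets consists of $n$-closed fields. By \Cref{main theorem II}, $n\ge6$. Fix $j\ge1$ such that all members of $\cR_j\cap\Lambda$ are $(n-1)$-closed.

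Let $i$ be the number of subgroups of the symmetric group $S_n$. Choose $\Th_i\in\cR_{j+i}\cap\Lambda$ that is not $n$-closed. Suppose that $\Th_s\in\cR_{j+s}$ has been chosen, and write $m_{\Th_s}=h_s+a_s$ with $h_s(0)=0$. If $s\ge1$, then \Cref{counting}~(2) gives $\Th_{s-1}\in\cR_{j+s-1}$ with $\Th_{s-1}<\Th_s$ and $m_{\Th_{s-1}}<h_s$. In this way we obtain polynomials $h_0<h_1<\dots<h_i$, all of degree $n$. Their derivatives are nonzero, because the fields $\Th_s$ are perfect. Number the roots of each $h_s+T$. There are $r<s$ such that $h_r+T$ and $h_s+T$ have the same Galois group $G\subseteq S_n$ over $\tau_1(T)$. Put $K=\Th_s$.

The splitting fields of $h_r+T$ and $h_s+T$ over $K(T)$ are regular over $K$. Indeed, adjoining the first root gives a rational function field over $K$. Each further root gives an extension of degree less than $n$, which cannot enlarge the $(n-1)$-closed constant field. So both polynomials have group $G$ over $K(T)$. The action of the absolute Galois group of $K$ on the roots of $m_K=h_s+a_s$ is therefore given by a homomorphism $\rho$ into $G$ with transitive image.

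Let $Z\to\mathbb P^1_K$ be the $G$-cover given by the splitting field of $h_r+T$, and let $Y\to\mathbb P^1_K$ be its twist by $\rho$. The curves $Y$ and $Z$ are isomorphic over every field over which $\rho$ becomes trivial. Let $b\in K$ be such that $h_r+b$ is separable. By the twisting lemma \cite{D-99}, $Y$ has a $K$-point above $b$ only if the Galois action on the roots of $h_r+b$ is conjugate to $\rho$. But $h_r+b<m_K$, so $h_r+b$ splits over $K$. It follows that $Y(K)$ is finite and $Z(K)$ is infinite.

It remains to show that $\rho$ becomes trivial over $K_v$. The valuation $v$ has rank one and residue field $\overline{\mathbb F}_2$. So $K$ is dense in $K_v$, and finite Galois extensions of $K_v$ are solvable. By Krasner's lemma, $K_v$ is $(n-1)$-closed. Every element $b\in K$ is an $n$-th power, since $X^n+b\le h_r+b$. If $n$ is prime, and hence odd, the same holds in $K_v$ by Hensel's lemma. Thus $K_v$ has no cyclic extension of prime degree at most $n$, and $\rho$ is trivial over $K_v$.
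\end{proof}

\noindent
Remark: We do not know whether a field and a curve as in \Cref{obstruction} exist.

\end{document}
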